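\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cF}{\mathcal{F}}

\title{Stability of the unsimplified finite-size\\ neuronal population equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite-size population equation of Schwalger, Deger and Gerstner describes the spikes of a group of neurons by a single point process, whose intensity contains a ratio of two functionals of the whole past. Schmutz, L\"ocherbach and Schwalger proved stability after replacing this ratio by a constant, for one population with an intensity function bounded away from zero and infinity. We prove that the equation with the ratio is well-posed and stable in variation, at an exponential rate. The result holds for any number of populations and for couplings of any sign and strength. It allows exponential intensity functions, absolute refractory periods, synaptic filtering, delays and adaptation. Under a time-dependent drive, we obtain a solution on the whole time axis which attracts all others. The proof rests on a subcritical branching property of the ratio, which holds whatever the hazard rates are, and on a comparison of old spikes with well-chosen recent ones.
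\end{abstract}

\section{Introduction}

Population equations replace a large network of spiking neurons by an equation for its average activity. For infinitely many neurons with refractoriness, this equation is the deterministic integral equation of \cite{WilCow72,Ger00}, justified as a mean-field limit in \cite{DemGal15,FouLoe16,Che17}. The populations that make up a cortical circuit are small enough for fluctuations to matter. To account for them, Schwalger, Deger and Gerstner \cite{SchDeg17} proposed a stochastic integral equation with one source of noise per population. Their equation has been used to simulate a cortical column \cite{SchDeg17} and to infer network parameters from spike data \cite{RenLon20,WanSch22}.

The equation contains a correction term whose strength, the \emph{modulating factor}, depends on the entire past. Schmutz, L\"ocherbach and Schwalger \cite{SLS} studied the simplified equation in which this factor is a constant. They proved stability in the sense of Br\'emaud and Massouli\'e \cite{BreMas96}, and exponential moments for the coupling time, for one population with instantaneous synapses and a hazard rate bounded above and below. These bounds exclude both the exponential intensity function and the absolute refractory period of \cite{SchDeg17}. The stability of the original equation appears in \cite[Section~4]{SLS} as a hypothesis, needed to justify the initial condition used in simulations. To our knowledge it has remained open, even for one population with bounded hazard rates.

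In this work we prove it, for the multi-population model of \cite[Appendix~A]{SLS}. We first write down the equation and explain why the known stability results do not apply. We then introduce the Markov process on which the proofs are carried out.

\subsection{The finite-size integral equation}

We consider $K$ populations of leaky integrate-and-fire neurons with escape noise. Population $k$ has size $N_k$, membrane time constant $\tau_k>0$, absolute refractory period $\Delta_k\ge0$, external drive $\mu^k_t$ and intensity function $f_k$. Its spikes are recorded by a process $Z^k$ with jumps of size $1/N_k$. The synapses from population $l$ to population $k$ are described by a finite signed measure $\kappa^{kl}$ on $\R_+$, and the input to population $k$ is the measure $I^k:=\sum_l\kappa^{kl}*dZ^l$. Instantaneous synapses correspond to $\kappa^{kl}=J^{kl}\delta_0$, and filtered or delayed ones to other choices of $\kappa^{kl}$.

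A neuron of population $k$ whose last spike was at time $s$ has, at time $t\ge s$, the voltage, hazard rate and survival
\begin{equation}\label{eq:neuron}
\begin{gathered}
u^k(t|s):=\int_{]s+\Delta_k,t]}e^{-\frac{t-r}{\tau_k}}\Big(\frac{\mu^k_r}{\tau_k}\,dr+I^k(dr)\Big),\\
\lambda^k(t|s):=f_k\big(u^k(t|s)\big)\one_{t\ge s+\Delta_k},\qquad
S^k(t|s):=\exp\Big(-\int_s^t\lambda^k(r|s)\,dr\Big).
\end{gathered}
\end{equation}
Let $\pi=(\pi^1,\dots,\pi^K)$ be independent Poisson random measures on $\R\times\R_+$ with Lebesgue intensity, relative to a filtration $(\cF_t)$ satisfying the usual conditions. In the form given to it in \cite{SLS}, the equation of \cite{SchDeg17} is
\begin{subequations}\label{eq:model}
\begin{align}
dZ^k_t&=\frac1{N_k}\,\pi^k\big(dt,[0,N_k\bar A^k_{t^-}]\big),\label{eq:Z}\\
\bar A^k_t&=\bigg[\int_{]-\infty,t]}\lambda^k(t|s)S^k(t|s)\,dZ^k_s+\Lambda^k_t\Big(1-\int_{]-\infty,t]}S^k(t|s)\,dZ^k_s\Big)\bigg]_+,\label{eq:A}\\
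\Lambda^k_t&=\frac{\int_{]-\infty,t]}\lambda^k(t|s)\{1-S^k(t|s)\}S^k(t|s)\,dZ^k_s}{\int_{]-\infty,t]}\{1-S^k(t|s)\}S^k(t|s)\,dZ^k_s},\label{eq:Lambda}
\end{align}
\end{subequations}
with the convention $0/0=0$. We call \eqref{eq:Lambda} the \emph{original factor}. The simplified model uses instead a \emph{fixed factor} $\Lambda^k_t\equiv\Lambda_k>0$.

\subsection{Relationship with earlier stability results}

The stability theory of nonlinear Hawkes processes \cite{BreMas96} has been extended to non-Lipschitz and exponential rate functions \cite{Kar12,BieJak25} and to age-dependent rates \cite{RaaDit18}. Renewal methods give moments of regeneration and coupling times \cite{CosGra20,Raa19}. In these models the past acts through a convolution, and possibly through the time since the last spike. Equation~\eqref{eq:model} is not of this form.

The proof in \cite{SLS} uses the bounds $0<\inf f\le\sup f<\infty$ twice: to obtain a drift inequality for the neuronal mass $\int S(t|s)\,dZ_s$, and to show that the contribution of a spike to the intensity decays at a deterministic exponential rate. Two new difficulties appear for Eq.~\eqref{eq:model}. First, without these bounds, excitation can produce arbitrarily large hazard rates and inhibition arbitrarily small ones. Second, even with these bounds, the denominator in \eqref{eq:Lambda} can be arbitrarily small. A spike with a tiny survival can therefore still determine $\Lambda^k_t$.

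\subsection{Markov embedding of the finite-size integral equation}

The embedding of \cite{SLS} is a measure on voltages. Since \eqref{eq:Lambda} is quadratic in $S$, we keep the survival as an additional coordinate.

A \emph{particle} of population $k$ is a point $(u,w,S)\in\R\times[0,\Delta_k]\times\,]0,1]$, where $w$ is the remaining refractory time and $(u,S)=(0,1)$ whenever $w>0$. It is \emph{active} if $w=0$, and its hazard rate is $\lambda:=f_k(u)\one_{w=0}$. A \emph{state} is a family $x=(\eta^k,\iota^k)_{k\le K}$. Here $\eta^k$ is a positive measure on particles, and $\iota^k$ is a signed measure on $]0,\infty[$, the input which past spikes have yet to deliver. Writing $\eta[g]=\int g\,d\eta$, we put
\begin{equation}\label{eq:functionals}
\begin{gathered}
M^k:=\eta^k[S],\qquad F^k:=\eta^k[\lambda S],\qquad D^k:=\eta^k[S(1-S)],\qquad G^k:=\eta^k[\lambda S(1-S)],\\
\bar A^k:=\big[F^k+\Lambda^k(1-M^k)\big]_+,\qquad a^k:=N_k\bar A^k,
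\end{gathered}
\end{equation}
where $\Lambda^k=G^k/D^k$ for the original factor and $\Lambda^k=\Lambda_k$ for a fixed one.

An initial state $x$ and a spike train on $]0,\infty[$ determine a path of states $X_t$. The input $I^k$ is the sum of $\iota^k$ and of the input generated by the spike train, and $\iota^k_t$ is the part still to be delivered, in time relative to $t$, on account of $x$ and of the spikes up to time $t$. Refractory times decrease at unit speed, and active particles follow
\[
du_t=\frac{\mu^k_t-u_t}{\tau_k}\,dt+I^k(dt),\qquad dS_t=-\lambda_tS_t\,dt .
\]
At each spike of population $k$, a particle of weight $1/N_k$ is \emph{born} at $(0,\Delta_k,1)$; it then evolves as in \eqref{eq:neuron}. The solution of Eq.~\eqref{eq:model} started from $x$ is obtained by generating the spikes with \eqref{eq:Z}, where $\bar A^k_t=\bar A^k(X_t)$. An initial voltage distribution $\nu_0$ as in \cite{SLS} corresponds to $\eta=\nu_0\otimes\delta_0\otimes\delta_1$ and $\iota=0$. The measure $\rho_t$ of \cite{SLS} is then the voltage marginal of $S\,\eta_t$.

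\subsection{Assumptions and main result}

We impose no condition on the signs or strengths of the couplings.

\begin{assumption}\label{ass:input}
The drives $\mu^k:\R\to\R$ are measurable and bounded. For some $\gamma>0$, which we take smaller than every $1/\tau_k$, we have $\int e^{\gamma r}|\kappa^{kl}|(dr)<\infty$ for all $k,l$.
\end{assumption}

\begin{assumption}\label{ass:f}
Each $f_k:\R\to\,]0,\infty[$ is locally Lipschitz, and there is a constant $C$ such that $f_k(u)+|(\log f_k)'(u)|\le Ce^{C|u|}$ for almost all $u$.
\end{assumption}

This covers the exponential function $f(u)=ce^{(u-\vartheta)/\Delta_u}$ of \cite{SchDeg17}, as well as the logistic and softplus functions. The last assumption lets us treat the simplified model at the same time.

\begin{assumption}\label{ass:Lambda}
Each population has either the original factor, or a fixed factor and a bounded intensity function.
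\end{assumption}

We call population $k$ \emph{tame} if $\log f_k$ is bounded and Lipschitz, as is the case in \cite{SLS}. Let $U(x)$ be the essential supremum of $|u|$ over the particles of the populations that are not tame, with $U=0$ if there are none. We define the size $|x|$ of a state by
\[
m:=\sum_kN_kM^k,\qquad P:=\sum_k\int e^{\gamma r}|\iota^k|(dr),\qquad Y:=U+P,\qquad |x|:=m(x)+Y(x).
\]
A state is \emph{admissible} if $|x|<\infty$ and if $M^k>0$ for each population with the original factor. The second condition only excludes empty populations, for which \eqref{eq:Lambda} is $0/0$ forever. A \emph{solution on $\R$} is an adapted, locally finite spike train which satisfies Eq.~\eqref{eq:model} and whose past defines, through \eqref{eq:neuron}, an admissible state $X_t$ at every time $t$.

For two solutions driven by the same $\pi$, the \emph{coupling time} is
\[
T_c:=\inf\big\{t\ge0:\ dZ^k=d\tilde Z^k\text{ on }]t,\infty[\text{ for all }k\big\}.
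\]

\begin{definition}[Stability in variation \cite{BreMas96,SLS}]
Equation~\eqref{eq:model} is \emph{stable in variation} if it has a stationary solution with which the solution started from any random admissible state can be coupled so that $T_c<\infty$ almost surely.
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:input}--\ref{ass:Lambda}, there are constants $C,c>0$ with the following properties.
\begin{enumerate}
\item[(i)] From every admissible state $x$, Eq.~\eqref{eq:model} has a pathwise unique solution on $\R_+$, and $\sup_{t\ge0}\E_x[e^{c|X_t|}]\le Ce^{C|x|}$.
\item[(ii)] The solutions started from admissible states $x$ and $\tilde x$ satisfy
\[
\PP(T_c>t)\le Ce^{C(|x|+|\tilde x|)-ct},\qquad t\ge0 .
\]
\item[(iii)] There is a solution $Z^*$ on $\R$, adapted to the filtration of $\pi$, with $\sup_{t\in\R}\E[e^{c|X^*_t|}]<\infty$. Every solution on $\R$ for which $(|X_t|)_{t\le0}$ is tight equals $Z^*$ almost surely. The coupling time of $Z^*$ and the solution started from $x$ satisfies $\PP(T_c>t)\le Ce^{C|x|-ct}$.
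\item[(iv)] If the drives are constant, then $Z^*$ is the unique stationary solution and Eq.~\eqref{eq:model} is stable in variation. If they are $h$-periodic, the law of $Z^*$ is invariant under the time shift by $h$.
\end{enumerate}
\end{theorem}

Theorem~1 of \cite{SLS} is contained in the case of one tame population with a fixed factor, $\Delta_1=0$, $\kappa^{11}=J\delta_0$ and constant drive. In that case every finite measure $\nu_0$ is admissible, and the condition $\sup_u|uf'(u)|<\infty$ of \cite{SLS} is not needed. Part (iii) shows that the synchronized initial condition used in simulations is forgotten exponentially fast in total variation. Theorem~\ref{thm:main} also holds with the spike-frequency adaptation of \cite{SchDeg17}, for exponentially decaying adaptation kernels (Appendix~\ref{app:adapt}).

The proof has two new ingredients. The first is that, when $M^k\ge2$, the original factor gives $\bar A^k\le\eta^k[\lambda S(1+S)/2]$. Over the life of a particle, the integral of $\lambda S(1+S)/2$ is at most $3/4$, \emph{whatever its hazard rate}. Spikes emitted at high mass are therefore controlled as in a subcritical branching process. (For non-interacting neurons and a fixed factor, a related subcriticality is noted in \cite[Section~1.2.1]{SLS}.) Spikes emitted at low mass are controlled by the voltage reset, which also prevents blow-up in microscopic networks \cite{RobTou14}. The second ingredient deals with the small denominator. For populations that are not tame we do not bound $D^k$ from below. We find instead a recent particle whose survival decays, forever after, no faster than that of any older particle, up to a constant factor.

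These are combined with classical tools: drift inequalities \cite{MeyTwe93}, coupling through a common Poisson measure \cite{BreMas96,SLS}, repeated coupling attempts of infinite duration \cite{Hai02,KukShi12}, and coupling from the past \cite{ProWil96}.

\subsection{Plan of the paper}

Section~\ref{sec:wp} proves part (i) of Theorem~\ref{thm:main}, and Section~\ref{sec:stab} proves parts (ii)--(iv). The Appendix contains the extension to adaptation and the proof of a lemma on repeated trials.

\section{Well-posedness}\label{sec:wp}

From now on Assumptions~\ref{ass:input}--\ref{ass:Lambda} are in force and all initial states are admissible. The constants $C,c>0$ may change from line to line. All constants depend on the drives only through $\sup_{k,t}|\mu^k_t|$. Every estimate stated for starting time $0$ is thus valid for any starting time, and can be used with the strong Markov property of $(t,X_t)$.

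Let $n_t$ be the total number of spikes in $]0,t]$. We write $Y_t=Y(X_t)$, $m_t=m(X_t)$, and so on, and we put $T:=1+\max_k\Delta_k$. The first lemma collects everything we need to know about the voltage dynamics.

\begin{lemma}[Pathwise bounds]\label{lem:path}
There are constants $b,c_0\ge1$ and a nonincreasing function $\ell:\R_+\to\,]0,\infty[$ such that, with $L(y):=be^{by}$, the following hold along every spike train.
\begin{enumerate}
\item[(P1)] $Y_t\le c_0+e^{-\gamma t}Y_0+c_0\int_{]0,t]}e^{-\gamma(t-s)}dn_s$ and $\sum_k|I^k|(]0,t])\le Y_0+c_0n_t$.
\item[(P2)] Active particles satisfy $\ell(Y_t)\le\lambda_t\le L(Y_t)$. Fixed factors lie in $[\ell(0),L(0)]$.
\item[(P3)] A particle of population $k$ born at time $s>0$ satisfies $\lambda_t\le L\big(c_0+|I^k|(]s,t])\big)$.
\item[(P4)] In a population that is not tame, two particles which are active at time $s$ satisfy $|\lambda_t-\lambda'_t|\le2L(Y_t)Y_se^{-\gamma(t-s)}$ for $t\ge s$.
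\item[(P5)] If the same spike train is applied to two initial states, the two copies of a particle born after time $0$ and active at time $t$ satisfy
\[
|\lambda_t-\tilde\lambda_t|\vee|\log\lambda_t-\log\tilde\lambda_t|\le L(Y_t\vee\tilde Y_t)\,(Y_0+\tilde Y_0)\,e^{-\gamma t}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_0\ge1$ bound the drives and the numbers $\sum_k\int e^{\gamma r}|\kappa^{kl}|(dr)$. Let $I^{k,t}$ be the input due to $\iota^k$ and to the spikes in $]0,t]$. It agrees with $I^k$ on $]0,t]$, and
\[
\sum_k\int e^{\gamma r}|I^{k,t}|(dr)\le P_0+c_0\int_{]0,t]}e^{\gamma s}dn_s .
\]
Since $\gamma\le1/\tau_k$,
\[
U_t\le c_0+e^{-\gamma t}U_0+e^{-\gamma t}\sum_k\int_{]0,t]}e^{\gamma r}|I^{k,t}|(dr),\qquad
P_t=e^{-\gamma t}\sum_k\int_{]t,\infty[}e^{\gamma r}|I^{k,t}|(dr).
\]
Adding these gives the first part of (P1). The second part follows from the choice of $c_0$.

By Assumption~\ref{ass:f}, we can choose $b$ and $\ell$ so that, on $[-y,y]$, we have $\ell(y)\le f_k\le L(y)$ and both $f_k$ and $\log f_k$ are $L(y)$-Lipschitz. For tame populations we can ask for this on all of $\R$, and we can also accommodate the fixed factors. This gives (P2). The other claims follow from the corresponding bounds on voltages. In (P3), $|u_t|\le c_0+|I^k|(]s,t])$. In (P4), the two particles receive the same input, so $|u_t-u'_t|\le2U_se^{-\gamma(t-s)}$. In (P5), the inputs differ by $\iota^k-\tilde\iota^k$, so $|u_t-\tilde u_t|\le(P_0+\tilde P_0)e^{-\gamma t}$.
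\end{proof}

Each spike increases $m$ by one, so
\[
m_t=m_0+n_t-Q_t,\qquad\text{where } Q_t:=\sum_kN_k\int_0^tF^k_s\,ds
\]
is the mass lost up to time $t$. Together with (P1) and (P2), this gives
\begin{equation}\label{eq:size}
|X_t|\le c_0+|X_0|+2c_0n_t,\qquad \Lambda^k_t\le L(Y_t),\qquad \bar A^k_t\le L(Y_t)\,(1\vee M^k_t).
\end{equation}
The intensities are therefore bounded as long as the number of spikes is, and they have left limits by dominated convergence. Hence the solution can be constructed spike by spike, in a unique way, up to the limit $\zeta$ of the spike times. Its states are admissible.

To show that $\zeta=\infty$, we split the spikes into two classes. A spike of population $k$ at time $s$ is \emph{low} if $M^k_{s^-}<2$ and \emph{high} otherwise. We write $n=n^{\rm low}+n^{\rm high}$.

\begin{lemma}[Low spikes]\label{lem:low}
For every $\delta>0$ there is a constant $C_\delta$ such that, for all $t<\zeta$,
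\[
n^{\rm low}_t\le C_\delta(1+t)+\delta\,(Y_0+n_t).
\]
\end{lemma}

\begin{proof}
Fix $k$ and $R>0$, and put $q:=4N_k$ and $h:=\log2/L(c_0+R)$. Let $s_0<\dots<s_q$ be low spikes of population $k$. We claim that
\[
s_q-s_0>h\qquad\text{or}\qquad|I^k|(]s_0,s_q])>R .
\]
Otherwise, by (P3), the $q$ particles born at $s_0,\dots,s_{q-1}$ have survival at least $1/2$ at time $s_q$. Then $M^k_{s_q^-}\ge q/(2N_k)=2$, and $s_q$ is not low.

We apply the claim to successive blocks of low spikes, each block starting with the last spike of the previous one. The intervals $]s_0,s_q]$ are disjoint, so population $k$ has at most $q\big(1+t/h+|I^k|(]0,t])/R\big)$ low spikes in $]0,t]$. It remains to sum over $k$, use (P1) and take $R$ large.
\end{proof}

\begin{lemma}[High spikes]\label{lem:high}
For each $k$ there is a continuous function $\psi_k:[0,1]\to[\frac12,1]$ with $\int_0^1\psi_k<1$ such that, in every state with $M^k\ge2$,
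\[
\bar A^k\le\eta^k[\lambda S\,\psi_k(S)].
\]
\end{lemma}

\begin{proof}
Consider the original factor. Since $D^k\le M^k$, and $G^k=0$ when $D^k=0$,
\[
\Lambda^k(M^k-1)\ge G^k\,\frac{M^k-1}{M^k}\ge\frac{G^k}2 .
\]
Thus $\bar A^k\le F^k-G^k/2$, which is the claim with $\psi_k(S)=(1+S)/2$. For a fixed factor, $\Lambda_k(M^k-1)\ge\Lambda_kM^k/2\ge\Lambda_kF^k/(2\|f_k\|_\infty)$, and we take the constant $\psi_k=\frac12\vee\big(1-\Lambda_k/(2\|f_k\|_\infty)\big)$.
\end{proof}

We now weight each particle by the number of high spikes it can still cause:
\[
\varphi_k(S):=\int_0^S\psi_k(r)\,dr,\qquad V(x):=\sum_kN_k\,\eta^k[\varphi_k(S)],\qquad\varrho:=\max_k\varphi_k(1)<1 .
\]
Note that $m/2\le V\le m$.

\begin{lemma}[Exponential Foster--Lyapunov inequality]\label{lem:lyap}
Almost surely $\zeta=\infty$. There are constants $\alpha,\beta,\varepsilon,C>0$ such that, with $W:=e^{\alpha V+\beta Y}$, for all $x$ and $t\ge0$,
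\begin{align}
\E_x[e^{\varepsilon n_t}]&\le e^{C(1+t+|x|)},\label{eq:count}\\
\E_x[W(X_T)]&\le\tfrac12W(x)+C.\label{eq:lyap}
\end{align}
\end{lemma}

\begin{proof}
Put $B_t:=\sum_kN_k\int_0^t\eta^k_s[\lambda S\psi_k(S)]\,ds$. Since $d\varphi_k(S_t)=-\lambda_tS_t\psi_k(S_t)\,dt$ for each particle,
\[
V_t\le V_0-B_t+\varrho\,n_t\qquad\text{and}\qquad B_t\ge Q_t/2 .
\]
Choose $\theta>0$ so small that $\varrho(e^\theta-1)<\theta$. Then choose $\alpha,\varepsilon>0$ with $\alpha\varrho+2\varepsilon\le\theta$ and $\alpha-2\varepsilon\ge e^\theta-1$. By Lemma~\ref{lem:high}, the compensator of $n^{\rm high}$ is at most $B$. Hence
\[
\mathcal E_t:=\exp\big(\theta n^{\rm high}_t-(e^\theta-1)B_t\big)
\]
is dominated, up to $\zeta$, by a nonnegative local martingale started at $1$. By the choice of the constants,
\[
\alpha V_t+2\varepsilon(n_t+B_t)\le\alpha V_0+\theta n_t-(e^\theta-1)B_t=\alpha V_0+\log\mathcal E_t+\theta n^{\rm low}_t .
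\]
For $0<\delta\le\varepsilon$, Lemma~\ref{lem:low} applied with $\delta/\theta$ gives, for $t<\zeta$,
\begin{equation}\label{eq:key}
\alpha V_t+\varepsilon(n_t+Q_t)\le\alpha V_0+\delta Y_0+\log\mathcal E_t+C'_\delta(1+t).
\end{equation}
We stop at the $j$-th spike, exponentiate, take expectations and let $j\to\infty$. This proves $\zeta=\infty$ and \eqref{eq:count}.

Now take $\beta:=\varepsilon/(2c_0)$ and $\delta:=\beta(1-e^{-\gamma T})/2$. By (P1), $\beta Y_T\le\beta c_0+(\beta-2\delta)Y_0+\varepsilon n_T/2$. Adding this to \eqref{eq:key} gives
\[
W(X_T)\le C\,W(x)\,\mathcal E_T\,e^{-\delta(Y_0+n_T+Q_T)}.
\]
Choose $R$ with $Ce^{-\delta R}\le1/2$. If $Y_0+n_T+Q_T\ge R$, then $W(X_T)\le\frac12W(x)\mathcal E_T$. Otherwise, (P1) gives $Y\le y:=c_0(1+R)$ on $[0,T]$. The initial particles are all active during $[T-1,T]$, so (P2) gives
\[
R\ge Q_T\ge(1-e^{-\ell(y)})\,m_0 .
\]
In this case $m_T\le m_0+R$ and $Y_T$ are bounded by constants, and so is $W(X_T)$. Since $\E_x[\mathcal E_T]\le1$, we obtain \eqref{eq:lyap}.
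\end{proof}

Part (i) of Theorem~\ref{thm:main} is contained in the next statement.

\begin{proposition}[Well-posedness]\label{prop:wp}
From every admissible state $x$, Eq.~\eqref{eq:model} has a pathwise unique solution on $\R_+$, and
\begin{equation}\label{eq:moment}
\sup_{t\ge0}\ \E_x\Big[\exp\Big(c\sup_{t\le s\le t+1}|X_s|\Big)\Big]\le Ce^{C|x|}.
\end{equation}
\end{proposition}

\begin{proof}
Only \eqref{eq:moment} remains to be shown. The function $\log W(x)$ lies between two positive multiples of $|x|$, and iterating \eqref{eq:lyap} gives $\E_x[W(X_{jT})]\le W(x)+2C$. For $c$ small enough, \eqref{eq:size}, \eqref{eq:count} and Jensen's inequality give
\[
\E_x\Big[\exp\Big(c\sup_{jT\le s\le(j+2)T}|X_s|\Big)\,\Big|\,\cF_{jT}\Big]\le C\,W(X_{jT}).
\]
Every interval $[t,t+1]$ is contained in some $[jT,(j+2)T]$.
\end{proof}

\section{Stability}\label{sec:stab}

\subsection{Recurrence}

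Let $\bX=(X,\tilde X)$ be a pair of solutions driven by the same $\pi$ and started from $\bx=(x,\tilde x)$. We put $|\bx|:=|x|+|\tilde x|$. A single solution is the case $\tilde x=x$.

We say that a family of events $(E_t)_{t\ge0}$ is \emph{rare} if
\[
\PP_\bx(E_t)\le Ce^{C|\bx|-ct}
\]
with constants that do not depend on $\bx$, on $t$ or on the starting time. Only large values of $t$ matter in this definition. We use three rules.
\begin{enumerate}
\item[(R1)] A finite union of rare families is rare. If $(E_t)$ is rare, so are $(E_{\epsilon t})$, for any $\epsilon>0$, and $(\bigcup_{j\ge0}E_{t+j})$.
\item[(R2)] The events $\{\sup_{s\le t+1}|\bX_s|>\epsilon t\}$ are rare for every $\epsilon>0$, and the events $\{n_t>b_1t\}$ are rare for some $b_1$. This follows from \eqref{eq:moment} and \eqref{eq:count}.
\item[(R3)] If $(E_t)$ is rare, so are the corresponding events for the process restarted at a deterministic time $s$, uniformly in $s$. Indeed, since $1\wedge z\le z^p$ for $0<p\le1$, their probability is at most $C^pe^{-pct}\,\E_\bx[e^{pC|\bX_s|}]$, and \eqref{eq:moment} applies when $p$ is small.
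\end{enumerate}

By \eqref{eq:lyap}, we can fix $R_0$ such that
\begin{equation}\label{eq:R0}
\E_\bx\big[W(X_T)+W(\tilde X_T)\big]\le\tfrac34\big(W(x)+W(\tilde x)\big)\qquad\text{whenever }|\bx|>R_0 .
\end{equation}
A \emph{trial} is a rule which assigns to the process, started at any time from any $\bx$ with $|\bx|\le R_0$, a stopping time $\sigma\in\,]0,\infty]$ counted from the start. The trial \emph{fails} at time $\sigma$ if $\sigma<\infty$, and \emph{succeeds} if $\sigma=\infty$. The following lemma is of a type familiar from the coupling approach to stochastic PDEs \cite{Hai02,KukShi12}. Its proof is in Appendix~\ref{app:trial}.

\begin{lemma}[Repeated trials]\label{lem:trial}
Suppose that a trial satisfies, uniformly in $|\bx|\le R_0$ and in the starting time,
\[
\PP_\bx(\sigma=\infty)\ge p>0\qquad\text{and}\qquad\PP_\bx(t<\sigma<\infty)\le Ce^{-ct}.
\]
Then, for an arbitrary initial pair, there is a random time $\Theta$ at which a successful trial starts, and the events $\{\Theta>t\}$ are rare.
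\end{lemma}

We will use two trials. Both rely on an event that forces a long silence followed by one spike in each population. For $d>0$, put $t_d:=d+1+T$.

\begin{lemma}\label{lem:force}
There are constants $d_0\ge T$ and $R_1$ with the following property. For every $d\ge d_0$ there is an event $\Omega_d$ of positive probability, depending only on the atoms of $\pi$ with times in $]0,t_d]$, on which, for all $|\bx|\le R_0$:
\begin{enumerate}
\item[(a)] the two solutions have the same spikes in $]0,t_d]$, exactly one per population, and these lie in $]d,d+1]$;
\item[(b)] $|\bX_t|\le R_1$ for $t\le t_d$, and $m_d\vee\tilde m_d\le R_0e^{-\ell(R_1)(d-T)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As long as each solution has had at most $K$ spikes, \eqref{eq:size} bounds $|\bX_t|$ by a constant $R_1$ and all intensities by a constant $a_+$. If moreover $t\ge T$ and population $k$ has not yet fired, then (P2) gives
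\[
M^k_t\le M^k_0e^{-\ell(R_1)(t-T)}\qquad\text{and}\qquad\Lambda^k_t\ge\ell(R_1).
\]
For the original factor, the second bound uses $D^k_t>0$, which holds because $M^k_0>0$ and all initial particles have been active for a positive time. Choose $d_0\ge T$ with $R_0e^{-\ell(R_1)(d_0-T)}\le1/2$. After time $d_0$, a population that has not yet fired then has intensity at least $a_-:=\ell(R_1)/2$ in both solutions.

Let $\Omega_d$ be the event that each $\pi^k$ has exactly one atom in $]0,t_d]\times[0,a_+]$, and that this atom lies in $]d,d+1]\times[0,a_-]$. On $\Omega_d$, both solutions accept these $K$ atoms and no others up to time $t_d$.
\end{proof}

\subsection{Loss of memory in the modulating factor}

For $0\le s\le t$, let $O^k(s,t)$ be the contribution to $M^k_t$ of the particles that were already present at time $s$. It is nonincreasing in $t$. We measure the influence of these particles by
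\[
\omega(s,t):=\max_k\frac{O^k(s,t)}{\hat D^k_t},\qquad
\hat D^k_t:=\begin{cases}1\wedge D^k_t&\text{for the original factor,}\\ 1&\text{for a fixed factor,}\end{cases}
\]
with $\omega=\infty$ if a denominator vanishes.

\begin{proposition}\label{prop:forget}
\begin{enumerate}
\item[(a)] The events \{some population does not fire in $]0,t]$\} are rare.
\item[(b)] For some $c_1>0$, the events $\{\sup_{r\ge t}\omega(0,r)>e^{-c_1t}\}$ are rare.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $t$ is large.

\textbf{Step 1.} We show that the old mass decays. By (R2), outside a rare event, $|x|\le t$ and $n_t\le b_1t$. Then (P1) gives $\int_0^tY_r\,dr\le b_2t$ for a constant $b_2$. Hence $Y\le4b_2$ on a subset of $[T,t/2]$ of measure at least $t/4-T$. By (P2), for some $c_2>0$,
\begin{equation}\label{eq:oldmass}
O^k(0,r)\le t\,e^{-\ell(4b_2)(t/4-T)}\le e^{-c_2t}\qquad\text{for all $k$ and all }r\ge t/2 .
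\end{equation}
For (b), it remains to bound $O^k(0,r)/D^k_r$.

\textbf{Step 2.} We define a trial. Put $t_*:=t_{d_0}$ and let $y_1\ge R_1$. The trial fails at time $t_*$ if $\Omega_{d_0}$ does not occur. Otherwise it fails at time $t_*+j+1$, where $j\ge0$ is the first integer, if any, such that
\[
\sup_{t_*+j\le r\le t_*+j+1}Y_r>y_1+\frac{\gamma j}{2b}.
\]
On $\Omega_{d_0}$ we have $|X_{t_*}|\le R_1$. By \eqref{eq:moment}, the displayed event then has probability at most $Ce^{-c(y_1+\gamma j/(2b))}$ given $\cF_{t_*}$. We choose $y_1$ so that these bounds sum to at most $1/2$. The trial then satisfies the hypotheses of Lemma~\ref{lem:trial}. In a successful trial every population fires within time $t_*$, so (a) follows.

\textbf{Step 3.} Suppose that population $k$ is not tame. Consider a successful trial, and count time from its start. Then $Y_r\le y_1+\gamma r/(2b)$, and hence
\[
L(Y_r)\le L(y_1)e^{\gamma r/2}\qquad\text{for all }r\ge0 .
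\]
Let $s\in\,]d_0,d_0+1]$ be the forced spike of population $k$. The particle born at $s$ becomes active at $s':=s+\Delta_k\le t_*-1$. Take any particle of population $k$ that is present at the start of the trial, with hazard rate $\lambda_r$ and survival $S_r$. It is active at time $s'$, and (P4) gives
\[
\int_{s'}^\infty|\lambda_r-\lambda^k(r|s)|\,dr\le2y_1L(y_1)e^{\gamma t_*}\int_0^\infty e^{-\gamma r/2}\,dr=:C_1 .
\]
Therefore $S_r\le e^{C_1}S_0\,S^k(r|s)$ for all $r\ge s'$. For $r\ge t_*$ we also have $1-S^k(r|s)\ge1-e^{-\ell(R_1)}$, and so $D^k_r\ge N_k^{-1}(1-e^{-\ell(R_1)})S^k(r|s)$. Together these give, for a constant $C_2$,
\begin{equation}\label{eq:anchor}
S_r\le C_2\,S_0\,D^k_r\qquad\text{for all }r\ge t_* .
\end{equation}

We return to the original time axis and apply Lemma~\ref{lem:trial} to the process restarted at $t/2$. By (R3), outside a rare event a successful trial starts at some $\Theta\in[t/2,t-t_*]$. Integrating \eqref{eq:anchor} over the particles present at time $0$ and using \eqref{eq:oldmass}, we get
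\[
O^k(0,r)\le C_2\,O^k(0,\Theta)\,D^k_r\le C_2e^{-c_2t}D^k_r\qquad\text{for all }r\ge t .
\]

\textbf{Step 4.} Suppose that population $k$ is tame, with $0<f_-\le f_k\le f_+$, and put $\epsilon:=f_-/(4f_+)$. By (a), (R3) and a union bound, outside a rare event population $k$ fires in $]j,(1+\epsilon)j]$ for every integer $j\ge t/2$. Given $r\ge t$, we take $j=\lfloor(r-T)/(1+\epsilon)\rfloor$ and obtain a particle whose age at time $r$ lies between $T$ and $\epsilon r+T+1$. Hence
\[
D^k_r\ge N_k^{-1}(1-e^{-f_-})\,e^{-f_+(\epsilon r+T+1)} .
\]
Since $|x|\le t$, we also have $O^k(0,r)\le te^{-f_-(r-T)}$. Thus $O^k(0,r)/D^k_r\le Cte^{-3f_-t/4}$ for all $r\ge t$. Steps 1, 3 and 4 prove (b).
\end{proof}

\subsection{Coupling}

From now on $\sigma$ is the first time at which one of the solutions $X,\tilde X$ has a spike that the other does not have. Such spikes occur with intensity $\Gamma_{t^-}$, where
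\[
\Gamma_t:=\sum_k\big|a^k(X_t)-a^k(\tilde X_t)\big| .
\]
The expected number of them that occur at times $r\in\,]t,t']$ with $\Gamma_{r^-}\le\delta$ is at most $\delta(t'-t)$. Hence, for $t<t'$ and $\delta>0$,
\begin{equation}\label{eq:first}
\PP(t<\sigma\le t'\mid\cF_t)\le\delta\,(t'-t)+\PP\big(\Gamma_r>\delta\text{ for some }r\in\,]t,t']\text{ with }r<\sigma\ \big|\ \cF_t\big).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $0\le s\le t<\sigma$, and suppose that $|\bX_r|\le y$ for all $r\le t$. Then
\[
\Gamma_t\le C(1+y)^2L(y)^2\Big((1+t-s)e^{-\gamma s}+\omega(s,t)+\tilde\omega(s,t)\Big).
\]
\end{lemma}

\begin{proof}
We fix a population and drop the indices $k$ and $t$. Put
\[
L:=L(y),\qquad\bar\omega:=\omega(s,t)+\tilde\omega(s,t),\qquad\epsilon_0:=Lye^{-\gamma s},\qquad\epsilon:=(2+t-s)\epsilon_0 .
\]
Call a particle \emph{young} if it was born in $]s,t]$, and \emph{old} otherwise. The two solutions have young particles with the same birth times. By (P5), up to time $t$, the hazard rates of the two copies of a young particle differ by at most $\epsilon_0$, and also agree up to a factor $e^{\epsilon_0}$. By the first fact, their survivals agree up to a factor $e^{(t-s)\epsilon_0}$. By the second, and because $1-e^{-qz}\le q(1-e^{-z})$ for $q\ge1$ and $z\ge0$, their values of $1-S$ agree up to a factor $e^{\epsilon_0}$. Consequently, the contributions $M',F',D',G'$ of the young particles to $M,F,D,G$ agree with those of the second solution up to a factor $e^{\epsilon}$.

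Two nonnegative numbers that agree up to a factor $e^\epsilon$ differ by at most $\epsilon$ times the larger one. The old particles contribute at most $\omega(s,t)$ to $M$ and at most $L\omega(s,t)$ to $F$. Hence
\[
|M-\tilde M|\le\epsilon y+\bar\omega,\qquad|F-\tilde F|\le L(\epsilon y+\bar\omega).
\]

We claim that $|\Lambda-\tilde\Lambda|\le L(2\epsilon+\bar\omega)$. This is clear for a fixed factor, and also when $\bar\omega\ge1$. Otherwise $D-D'\le O(s,t)\le\omega(s,t)D$, so $D'>0$. Then $\Lambda$ is a convex combination of $G'/D'$ and of a number in $[0,L]$, and the latter has weight at most $\omega(s,t)$. Thus $|\Lambda-G'/D'|\le L\omega(s,t)$, and likewise for the second solution. The ratios $G'/D'$ and $\tilde G'/\tilde D'$ are at most $L$ and agree up to a factor $e^{2\epsilon}$. The claim follows.

Finally, by \eqref{eq:functionals},
\[
|\bar A(X)-\bar A(\tilde X)|\le|F-\tilde F|+L|M-\tilde M|+(1+y)|\Lambda-\tilde\Lambda|\le4L(1+y)(\epsilon+\bar\omega).
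\]
We multiply by $N_k$ and sum over $k$.
\end{proof}

\begin{lemma}\label{lem:sigma}
The events $\{t<\sigma<\infty\}$ are rare. Moreover, there is $p>0$ such that $\PP_\bx(\sigma=\infty)\ge p$ whenever $|\bx|\le R_0$.
\end{lemma}

\begin{proof}
Put $c_3:=\gamma\wedge c_1$ and $\epsilon:=c_3/(8b)$. By (R2), (R3) and Proposition~\ref{prop:forget}(b), outside a rare event we have
\[
\sup_{r\le t+1}|\bX_r|\le\epsilon t\qquad\text{and}\qquad\sup_{r\ge t}\ \omega(t/2,r)\vee\tilde\omega(t/2,r)\le e^{-c_1t/2}.
\]
Lemma~\ref{lem:compare} with $s=t/2$ and $y=\epsilon t$ then gives $\Gamma_r\le C(1+t)^3e^{-c_3t/4}$ for all $r\in\,]t,t+1]$ with $r<\sigma$. By \eqref{eq:first}, the events $\{t<\sigma\le t+1\}$ are rare. The first claim follows from (R1).

Now let $|\bx|\le R_0$ and $d\ge d_0$. On $\Omega_d$ we have $\sigma>t_d$ and $|\bX_{t_d}|\le R_1$. By the first claim and by \eqref{eq:moment}, we can choose first $h$ and then $y\ge R_1$, both \emph{independent of $d$}, such that on $\Omega_d$
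\[
\PP(t_d+h<\sigma<\infty\mid\cF_{t_d})\le\frac14,\qquad
\PP\Big(\sup_{t_d\le r\le t_d+h}|\bX_r|>y\ \Big|\ \cF_{t_d}\Big)\le\frac14 .
\]
Suppose that $\Omega_d$ occurs and that this supremum is at most $y$. For $r\in[t_d,t_d+h]$, the particle born in $]d,d+1]$ has been active for at least one unit of time and has age at most $1+T+h$. In both solutions, therefore,
\[
D^k_r\ge N_k^{-1}(1-e^{-\ell(y)})\,e^{-L(y)(1+T+h)},
\]
a bound that does not depend on $d$. On the other hand, $O^k(d,r)\le R_0e^{-\ell(R_1)(d-T)}$ by Lemma~\ref{lem:force}. Lemma~\ref{lem:compare} with $s=d$ now gives $\Gamma_r\le\delta_d$ for all $r\in[t_d,t_d+h]$ with $r<\sigma$, where $\delta_d$ is deterministic and tends to $0$ as $d\to\infty$.

Fix $d$ with $\delta_dh\le1/4$. By \eqref{eq:first}, $\PP(t_d<\sigma\le t_d+h\mid\cF_{t_d})\le1/2$ on $\Omega_d$. Hence $\PP_\bx(\sigma=\infty)\ge\PP(\Omega_d)/4$.
\end{proof}

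We can now prove part (ii) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:coupling}
The events $\{T_c>t\}$ are rare.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sigma}, the first disagreement time $\sigma$ is a trial that satisfies the hypotheses of Lemma~\ref{lem:trial}. If a successful trial starts at $\Theta$, then $T_c\le\Theta$.
\end{proof}

\subsection{Existence of the stationary process}

The exponential bound of Theorem~\ref{thm:coupling} allows a construction by coupling from the past \cite{ProWil96}, so no compactness argument is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (iii) and (iv)]
Fix an admissible state $x_0$. Let $X^{[j]}$ be the solution driven by $\pi$ and started from $x_0$ at time $-2j$, and let $Z^{[j]}$ be its spike train.

\textbf{Step 1.} We construct the limit. By \eqref{eq:moment}, $|X^{[j+1]}_{-2j}|$ has an exponential moment bounded in $j$. By Theorem~\ref{thm:coupling} and the argument of (R3), the spikes of $Z^{[j]}$ and $Z^{[j+1]}$ differ on $]-j,\infty[$ with probability at most $Ce^{-cj}$. By the Borel--Cantelli lemma, there is almost surely a locally finite spike train $Z^*$ on $\R$ such that
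\begin{equation}\label{eq:cftp}
dZ^*=dZ^{[j]}\quad\text{on }]-j,\infty[\quad\text{for all large }j .
\end{equation}
It is adapted to the completed filtration of $\pi$.

\textbf{Step 2.} We show that $Z^*$ defines admissible states. By \eqref{eq:count}, Jensen's inequality and \eqref{eq:moment}, the number of spikes of $Z^{[j]}$ in $]t,t+1]$ has an exponential moment bounded in $j$ and $t$. By Fatou's lemma the same holds for $Z^*$. By convexity it also holds for
\[
\Sigma_t:=\int_{]-\infty,t]}e^{-\gamma(t-s)}\,dn^*_s ,
\]
where $n^*$ counts the spikes of $Z^*$. The quantities \eqref{eq:neuron} are therefore well defined for $Z^*$. They give states $X^*_t$, and $Y^*_t\le c_0+c_0\Sigma_t$ by the computation that proved (P1).

By the Borel--Cantelli lemma, $Y^{[j]}_{-j}+Y^*_{-j}\le j$ for all large $j$. We apply (P1) and (P5) from time $-j$, using \eqref{eq:cftp}; neither property involves the mass. Almost surely, on every compact time interval, $Y^{[j]}$ is then bounded uniformly in large $j$, and the hazard rate of the particle born at any given spike of $Z^*$ converges uniformly to its value in $X^*$. Its survival converges as well. By Fatou's lemma, $m^*_t\le\liminf_jm^{[j]}_t$. With \eqref{eq:moment}, this gives
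\begin{equation}\label{eq:starmoment}
\sup_{t\in\R}\E\big[e^{c|X^*_t|}\big]<\infty .
\end{equation}
In particular $|X^*_t|$ is almost surely finite at integer times, and hence at all times by \eqref{eq:size}.

By Proposition~\ref{prop:forget}(a), (R3) and \eqref{eq:cftp}, a population of $Z^*$ is silent on $]t-r,t]$ with probability at most $Ce^{-cr}$. Almost surely, every population thus has spikes arbitrarily far in the past. It follows that $M^k(X^*_t)\ge D^k(X^*_t)>0$ for all $k$ and $t$.

\textbf{Step 3.} We show that $Z^*$ solves Eq.~\eqref{eq:model}. Fix $t\in\R$ and $r>0$, and let $-2j\le t-r$. By Proposition~\ref{prop:forget}(b) and (R3), the solution $X^{[j]}$ satisfies $O^k(t-r,t)\le e^{-c_1r}$ with probability at least $1-Ce^{-cr}$, uniformly in $j$. On this event, the particles present at time $t-r$ contribute at most $L(Y^{[j]}_t)e^{-c_1r}$ to each of $M^k,F^k,D^k,G^k$ at time $t$. For $X^*_t$, the corresponding contributions are tails of convergent series, and tend to $0$ as $r\to\infty$. The contributions of the finitely many particles born in $]t-r,t]$ converge by Step~2.

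Letting $j\to\infty$ and then $r\to\infty$, we see that these four functionals of $X^{[j]}_t$ converge in probability to those of $X^*_t$. Since $D^k(X^*_t)>0$, it follows that $a^k(X^{[j]}_t)\to a^k(X^*_t)$ in probability.

Now fix $R>0$. Consider the atoms $(t,z)$ of $\pi^k$ in $[-R,R]\times[0,R]$ such that $z$ lies between the left limits at $t$ of $a^k(X^{[j]})$ and $a^k(X^*)$. Their expected number is
\[
\int_{-R}^R\E\big|a^k(X^{[j]}_t)\wedge R-a^k(X^*_t)\wedge R\big|\,dt ,
\]
which tends to $0$ by dominated convergence. Together with \eqref{eq:cftp}, this shows that $Z^*$ satisfies \eqref{eq:Z} with its own intensity.

\textbf{Step 4.} We prove attraction and uniqueness. Apply Theorem~\ref{thm:coupling} conditionally on $\cF_0$ to the pair $(x,X^*_0)$. By \eqref{eq:starmoment} and the argument of (R3), we obtain $\PP(T_c>t)\le Ce^{C|x|-ct}$.

Let $Z$ be a solution on $\R$ with $(|X_t|)_{t\le0}$ tight. By Theorem~\ref{thm:coupling} applied at time $-2j$,
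\[
\PP\big(dZ\ne dZ^*\text{ on }]-j,\infty[\big)\le\E\Big[1\wedge Ce^{C(|X_{-2j}|+|X^*_{-2j}|)-cj}\Big]\longrightarrow0 .
\]
Hence $dZ=dZ^*$ almost surely, and (iii) is proved.

\textbf{Step 5.} Suppose that the drives are $h$-periodic. The shift of $Z^*$ by $h$ is then a solution on $\R$ for the shifted Poisson measure, and the sizes of its states are tight. By uniqueness, it is the result of Step~1 applied to the shifted measure. It therefore has the same law as $Z^*$.

If the drives are constant, this holds for every $h$, so $Z^*$ is stationary. For any stationary solution the variables $|X_t|$ are identically distributed, hence tight, and the solution equals $Z^*$. Finally, given a random admissible initial state, we take it independent of $\pi$ and condition on it. Part (iii) then gives $T_c<\infty$ almost surely.
\end{proof}

\section{Conclusions}

The finite-size population equation of \cite{SchDeg17} needs no simplification in order to be stable. With its history-dependent modulating factor, an exponential intensity function and absolute refractoriness, it does not explode, and it forgets its initial condition exponentially fast for any connectivity. The proof also shows what the weight $S(1-S)$ in \eqref{eq:Lambda} achieves. It makes the correction term scale with the hazard rates, so that an excess of mass is removed even during fast bursts. A fixed factor lacks this property, which is why we treat fixed factors only for bounded intensity functions.

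Our constants depend on the population sizes, and we make no claim of uniformity as $N_k\to\infty$. Kernels with power-law tails and short-term synaptic plasticity are not covered.

\section*{Appendix}
\appendix

\section{Model with spike-frequency adaptation}\label{app:adapt}

In \cite{SchDeg17}, adaptation is described by an effective threshold which depends on the last spike of the neuron and on the earlier activity of its population. The hazard rate in \eqref{eq:neuron} then takes the form
\begin{equation}\label{eq:adapt}
\lambda^k(t|s)=f_k\Big(u^k(t|s)-\theta_k(t-s)-\int_{]-\infty,s[}\hat\theta_k(t-r)\,dZ^k_r\Big)\one_{t\ge s+\Delta_k}.
\end{equation}
Let $\mathcal C$ be the set of continuous functions $g:\R_+\to\R_+$ with $\|g\|:=\sup_re^{\gamma r}g(r)<\infty$. We assume that $\theta_k,\hat\theta_k\in\mathcal C$, after decreasing $\gamma$ if necessary.

We enlarge the state as follows. Each particle carries a function $g\in\mathcal C$, its future threshold, and has hazard rate $f_k(u-g(0))\one_{w=0}$. Each population carries a function $\chi^k\in\mathcal C$. As time passes, these functions are shifted to the left. At a spike of population $k$, the new particle receives $g=\theta_k+\chi^k$, and then $\hat\theta_k/N_k$ is added to $\chi^k$. This reproduces \eqref{eq:adapt}. Let $\Xi$ be the largest of the norms $\|\chi^k\|$ and of the essential suprema of $\|g\|$ over all populations, and redefine $Y:=U+P+\Xi$.

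\begin{proposition}
Suppose in addition that each $f_k$ is bounded on $]-\infty,0]$. Then Theorem~\ref{thm:main} holds for the hazard rate \eqref{eq:adapt}.
\end{proposition}

\begin{proof}
The estimates of Sections~\ref{sec:wp} and \ref{sec:stab} use the form of the hazard rate only through Lemma~\ref{lem:path} and through the version $Y^*_t\le c_0+c_0\Sigma_t$ of (P1) for an infinite past. It suffices to check these.

Between spikes, $\Xi$ decays at least at the exponential rate $\gamma$. At a spike it increases by at most $\max_k(\|\theta_k\|\vee\|\hat\theta_k\|)$. This gives (P1) with a larger $c_0$, and the version for an infinite past is read off from \eqref{eq:adapt}. In populations that are not tame, $|u-g(0)|\le Y$, which gives (P2). Since $g\ge0$ and $f_k$ is bounded on $]-\infty,0]$, (P3) holds with a larger $b$. In (P4), the two thresholds differ at time $t$ by at most $\Xi_se^{-\gamma(t-s)}$. In (P5), they differ by $|\chi^k_0(t)-\tilde\chi^k_0(t)|\le(\Xi_0+\tilde\Xi_0)e^{-\gamma t}$. Adding these to the voltage differences in the proof of Lemma~\ref{lem:path} gives (P4) and (P5).
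\end{proof}

\section{Proof of Lemma~\ref{lem:trial}}\label{app:trial}

Let $H$ be the first of the times $jT$, $j\ge0$, at which $|\bX_{jT}|\le R_0$. By \eqref{eq:R0}, the sequence $(4/3)^j\big(W(X_{jT})+W(\tilde X_{jT})\big)$, stopped at $j=H/T$, is a supermartingale. Since $W\ge1$,
\begin{equation}\label{eq:hit}
\E_\bx\big[(4/3)^{H/T}\big]\le W(x)+W(\tilde x)\le2e^{C|\bx|}.
\end{equation}
We start a first trial at $H_1:=H$. If the $i$-th trial fails, we restart the process at the failure time, wait for the corresponding time $H$, and start the next trial at the resulting time $H_{i+1}$. If the $i$-th trial succeeds, all later $H_j$ are set to $\infty$. The $H_i$ are stopping times.

Let $|\bx|\le R_0$, so that $H_1=0$. By \eqref{eq:hit}, $H_2<\infty$ if and only if $\sigma<\infty$, almost surely. For $\epsilon>0$, the strong Markov property at $\sigma$ and \eqref{eq:hit} give
\[
\PP_\bx(t<H_2<\infty)\le\PP_\bx(t/2<\sigma<\infty)+\PP_\bx\Big(\sup_{s\le t}|\bX_s|>\epsilon t\Big)+2e^{C\epsilon t}(3/4)^{t/(2T)} .
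\]
For small $\epsilon$, the hypothesis and (R2) bound the right-hand side by $Ce^{-ct}$. Hence, for $\alpha'>0$ small enough,
\[
\E_\bx\big[e^{\alpha'H_2}\one_{H_2<\infty}\big]\le1-p+\alpha'\int_0^\infty e^{\alpha't}\,Ce^{-ct}\,dt\le1-\frac p2 .
\]
We may also assume that $e^{\alpha'T}\le4/3$. For an arbitrary initial pair, the strong Markov property and \eqref{eq:hit} now give
\[
\E_\bx\big[e^{\alpha'H_i}\one_{H_i<\infty}\big]\le2e^{C|\bx|}\,(1-p/2)^{i-1}.
\]
Almost surely, only finitely many $H_i$ are therefore finite, and a successful trial starts at the last of them, which we call $\Theta$. Summing over $i$ gives $\E_\bx[e^{\alpha'\Theta}]\le4p^{-1}e^{C|\bx|}$, and Markov's inequality shows that the events $\{\Theta>t\}$ are rare.\qed

\end{document}
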